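# A short proof of the long-time behaviour of the one-dimensional advection–selection equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guilberteau, Pouchol and Pouradier Duteil determined when solutions of the one-dimensional advection–selection equation converge to a Dirac mass and when they converge to an integrable profile. We give a short, self-contained proof under weaker hypotheses. Between two equilibria, the mass of the associated linear equation is a convolution of two asymptotically exponential functions, and the larger exponent decides the limit. The same argument settles the equality cases and the ties that they left open.

## 1. Introduction

We study

$$
\partial_t n+\partial_x(fn)=(r(x)-\rho(t))\,n,\qquad \rho(t)=\int_{\mathbb R}n(t,x)\,dx,\qquad n(0,\cdot)=n^0. \tag{1}
$$

A zero of $f$ is a *source* if $f'>0$ there, and a *sink* if $f'<0$ there.

**Known results.** The case $f\equiv0$ is treated by Perthame [6] and by Lorenzi and Pouchol [4]. For the mass-normalised equation on an interval between two zeros, the alternative between a Dirac mass and a density appears in work on multilevel selection by Luo and Mattingly [5] and by Cooney and Mori [3]. Well-posedness of a more general model is proved in [2].

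The most complete result on the line that I know is that of Guilberteau, Pouchol and Pouradier Duteil [1, Propositions 1, 2 and 6–11]. Roughly, a sink $b$ has the score $r(b)$, and a source $a$ where $n^0$ vanishes to order $\alpha$ has the score $r(a)-(1+\alpha)f'(a)$. If a sink has the highest score, $n$ concentrates there. If a source has it, $n$ converges in $L^1$ to an explicit profile. The exact statements are recalled in Section 4.

The only proof I know in this generality is the one in [1]. It analyses a non-autonomous logistic system for the masses between consecutive zeros. It then finds the limits of the coefficients of that system, with exponential rates, through a long case analysis involving $(n^0)'$. Finally, it recovers $n$ by a further argument in each configuration.

**What is new.**

* One elementary lemma on convolutions replaces these three stages and treats all configurations of sources and sinks at once. The proof needs no system of ODEs, no convergence rate and no derivative of $n^0$.
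* The hypotheses are weaker. In particular, $f$ need not have bounded variation or limits at infinity, and $n^0$ need only be integrable away from the sources.
* Equal scores, listed as open in [1, §1.3], are covered for any number of zeros, with explicit weights.

Two ingredients are classical. Removing $\rho$ by an integrating factor is standard for pure selection [4, 6]. The factorisation (8) below is the usual solution of the McKendrick–von Foerster equation, with travel time in place of age. No result of the cited papers is used in the proofs. Non-hyperbolic isolated zeros and higher dimensions are not considered.

## 2. The theorem

Assume the following.

* The function $f$ is Lipschitz and has finitely many zeros. Near each zero, $f$ is $C^2$ and $f'\ne0$.
* The function $r\ge0$ is bounded and $C^1$.
* The function $n^0\ge0$ is integrable and compactly supported, and $\int n^0>0$.

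Call a component $I$ of $\{f\neq0\}$ *populated* if $\int_I n^0>0$. On $I$, the flow of $\dot x=f(x)$ runs from one end $a$ to the other end $b$. Thus $a>b$ when $f<0$, and either end may be infinite. We attach two exponents to each populated $I$.

**Downstream.** If $b$ is finite, put $\beta=r(b)$. If $b$ is infinite, assume that $r/f$ is integrable near $b$, and put $\beta=0$. In both cases set

$$
\psi(x)=\exp\int_x^b\frac{r(y)-\beta}{f(y)}\,dy,\qquad x\in I.
$$

For finite $b$ the integrand is bounded near $b$. So $\psi$ is always well defined, and $\psi\to1$ at $b$.

**Upstream.** If $a$ is infinite, put $c=0$ and $\kappa=-1$ (any negative number would do). If $a$ is finite, assume that for some $\alpha>-1$,

$$
\frac{n^0(x)}{|x-a|^\alpha}\to c\in[0,\infty)\quad\text{as }x\to a\text{ in }I,
\qquad\text{and put}\quad \kappa=r(a)-(1+\alpha)f'(a). \tag{2}
$$

We require $c>0$ unless $\kappa<\beta$. Data that vanish identically near $a$ are included, by taking $c=0$ and $\alpha$ large. For finite $a$, set

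$$
N(x)=|x-a|^\alpha\exp\int_a^x\left(\frac{r(y)-f'(y)-\kappa}{f(y)}-\frac{\alpha}{y-a}\right)dy,\qquad x\in I. \tag{3}
$$

This integrand is bounded near $a$, because $r-f'-\kappa=\alpha f'(a)+O(|y-a|)$ and $f=f'(a)(y-a)+O(|y-a|^2)$. Hence $N$ is integrable near $a$, and $n^0/N\to c$ at $a$. Note also that

$$
(\log\psi)'=-\frac{r-\beta}{f},\qquad \big(\log(|f|N)\big)'=\frac{r-\kappa}{f}. \tag{4}
$$

In particular, when $\kappa=\beta$ the product $|f|N\psi$ is a constant $A>0$.

Define

$$
(\lambda_I,k_I,\mu_I)=
\begin{cases}
\big(\kappa,\ 0,\ cN\mathbf 1_I\,dx\big)&\text{if }\kappa>\beta,\\[3pt]
\big(\beta,\ 0,\ (\int_I n^0\psi)\,\delta_b\big)&\text{if }\kappa<\beta,\\[3pt]
\big(\beta,\ 1,\ cA\,\delta_b\big)&\text{if }\kappa=\beta.
\end{cases}
$$

Always $\lambda_I\ge0$, and a point mass at an infinite end can occur only when $\lambda_I=0$.

Let $(\Lambda,k)$ be the lexicographically largest of the pairs $(\lambda_I,k_I)$. Call $I$ *leading* if it attains this pair. Let $\mu$ be the sum of the $\mu_I$ over the leading intervals, and let $M$ be the total mass of $\mu$. We write $\rightharpoonup$ for convergence against all bounded continuous functions.

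**Theorem 1.** *We have $0<M<\infty$, and $\rho(t)\to\Lambda$ as $t\to\infty$.*

* *If $\Lambda=0$, then $\|n(t)\|_{L^1}\sim(k+1)/t$.*
* *If $\Lambda>0$, then $n(t)\rightharpoonup\Lambda\mu/M$. If moreover $\mu$ has no atom, the convergence holds in $L^1(\mathbb R)$.*

## 3. Proof

**Lemma 2.** *Let $G,H:\mathbb R\to\mathbb R$ be measurable, and let $\beta,\kappa\in\mathbb R$. Suppose that*

* *$g(s)=e^{-\beta s}G(s)$ and $h(s)=e^{-\kappa s}H(s)$ are bounded on $[0,\infty)$ and tend to $A$ and $c$, respectively, at $+\infty$;*
* *$e^{-\kappa s}G(s)$ and $e^{-\beta s}H(s)$ are integrable on $(-\infty,0]$.*

*Then the following hold as $t\to\infty$.*

*(i) If $\kappa>\beta$, then $e^{-\kappa s}G(s)$ is integrable on $\mathbb R$, and $e^{-\kappa t}G(s)H(t-s)\to c\,e^{-\kappa s}G(s)$ in $L^1(\mathbb R,ds)$.*

*(ii) If $\kappa<\beta$, then $e^{-\beta s}H(s)$ is integrable on $\mathbb R$, and $e^{-\beta t}(G*H)(t)\to A\int_{\mathbb R}e^{-\beta s}H(s)\,ds$.*

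*(iii) If $\kappa=\beta$, then $t^{-1}e^{-\beta t}(G*H)(t)\to Ac$.*

*Proof.* For $t\ge0$,

$$
\int_t^\infty|G(s)H(t-s)|\,ds\le e^{\beta t}\sup_{[0,\infty)}|g|\int_{-\infty}^0e^{-\beta\sigma}|H(\sigma)|\,d\sigma=O(e^{\beta t}). \tag{5}
$$

By symmetry, the integral over $s<0$ is $O(e^{\kappa t})$.

(i) The function $e^{-\kappa s}G(s)$ is $O(e^{(\beta-\kappa)s})$ for $s\ge0$, so it is integrable on $\mathbb R$. By (5) we may discard the region $s>t$. What remains is $e^{-\kappa s}G(s)\,h(t-s)\mathbf 1_{s\le t}$, and dominated convergence applies.

(ii) Exchange $(G,\beta,A)$ with $(H,\kappa,c)$ in (i), and integrate.

(iii) The regions $s<0$ and $s>t$ contribute $O(1/t)$. The rest is $\int_0^1g(t\theta)\,h(t(1-\theta))\,d\theta$, which tends to $Ac$ by dominated convergence. ∎

### Step 1. Removing the nonlinearity

Let $X_t$ be the flow of $f$. The solution of the linear equation $\partial_tu+\partial_x(fu)=ru$ with $u(0)=n^0$ is given along characteristics by

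$$
\int\varphi(x)\,u(t,x)\,dx=\int\varphi(X_ty)\,\exp\Big(\int_0^tr(X_\tau y)\,d\tau\Big)\,n^0(y)\,dy \tag{6}
$$

for bounded measurable $\varphi$. Put $S(t)=\int u(t,x)\,dx$.

As in [1], solutions $n\in C([0,\infty);L^1)$ of (1) are understood along characteristics. That is, $n=u/W$ with $W(t)=\exp\int_0^t\rho$. Then $W'=\rho W=S$, so

$$
W(t)=1+\int_0^tS,\qquad \rho=\frac SW,\qquad n=\rho\,\frac uS. \tag{7}
$$

Conversely, (7) defines a solution of (1).

### Step 2. The convolution

Fix a populated interval $I$. Parametrise it by an orbit $x=\gamma(s)=X_sx_0$, $s\in\mathbb R$, so that Lebesgue measure on $I$ is $dx=|f(\gamma(s))|\,ds$. If $a$ is finite, choose $x_0$ so close to $a$ that $n^0/N$ is bounded between $a$ and $x_0$. If $a$ is infinite, choose $x_0$ upstream of the support of $n^0$.

For a constant $A>0$, define $G$ and $H$ by

$$
G(s)=\frac{Ae^{\beta s}}{\psi(\gamma(s))},\qquad H(-s)=\frac{(|f|n^0)(\gamma(s))}{G(s)}.
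$$

By (4), $G'/G=r\circ\gamma$. The substitution $y=\gamma(s-t)$ therefore turns the exponential in (6) into $G(s)/G(s-t)$, and gives

$$
u(t,x)\,dx=G(s)\,H(t-s)\,ds\qquad\text{on }I. \tag{8}
$$

We check the hypotheses of Lemma 2. By definition,

$$
e^{-\beta s}G(s)=\frac A{\psi(x)},\qquad e^{\beta s}H(-s)\,ds=\frac1A\,n^0(x)\psi(x)\,dx. \tag{9}
$$

Since $\psi\to1$ at $b$ and $n^0\in L^1$, the two hypotheses involving $\beta$ hold.

If $a$ is finite, then by (4) the function $e^{\kappa s}(|f|N)(\gamma(s))$ also has logarithmic derivative $r\circ\gamma$. Choose $A$ so that this function equals $G$. When $\kappa=\beta$, this is the constant $A$ of Section 2. Then

$$
e^{\kappa s}H(-s)=\frac{n^0(x)}{N(x)},\qquad e^{-\kappa s}G(s)\,ds=N(x)\,dx. \tag{10}
$$

Since $n^0/N\to c$ at $a$ and $N$ is integrable near $a$, the two hypotheses involving $\kappa$ hold.

If $a$ is infinite, take $A=1$. Those two hypotheses then hold with $\kappa=-1$ and $c=0$, because $H=0$ on $[0,\infty)$ and $G$ is positive and nondecreasing.

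### Step 3. The limit on one interval

Let $\varphi$ be bounded and continuous on $I$, with a limit $\varphi(b)$ at $b$. We claim that

$$
t^{-k_I}e^{-\lambda_It}\int_I\varphi(x)\,u(t,x)\,dx\longrightarrow\int\varphi\,d\mu_I. \tag{11}
$$

If $\kappa>\beta$, then Lemma 2(i), read through (8) and (10), gives the stronger statement that $e^{-\kappa t}u(t)\to cN$ in $L^1(I)$.

If $\kappa\le\beta$, apply Lemma 2(ii) or (iii) with $(\varphi\circ\gamma)G$ in place of $G$, and hence $\varphi(b)A$ in place of $A$. By (8) and (9), the limit is $\varphi(b)\int_In^0\psi$ or $\varphi(b)Ac$, respectively. This proves (11).

The mass of $\mu_I$ is finite by the integrability statements of the lemma. It is positive because $I$ is populated and $c>0$ whenever $\kappa\ge\beta$.

### Step 4. Summation

By (6), $u$ has no mass outside the finitely many populated intervals. Summing (11) with $\varphi=1$ gives $S(t)\sim Mt^ke^{\Lambda t}$.

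If $\Lambda=0$, then $W\sim Mt^{k+1}/(k+1)$, so $\rho\sim(k+1)/t$.

If $\Lambda>0$, then $W\sim Mt^ke^{\Lambda t}/\Lambda$, so $\rho\to\Lambda$. The non-leading intervals carry mass $o(S)$, and all atoms of $\mu$ are at finite points. Step 3 therefore gives $u/S\rightharpoonup\mu/M$, with convergence in $L^1$ if $\mu$ has no atom. Since $n=\rho\,u/S$, Theorem 1 follows. ∎

## 4. The statements of [1]

In [1], $r$ is positive, lies in $C^1\cap L^1$ and tends to $0$ at infinity, while $f$ has nonzero limits at $\pm\infty$. So $r/f$ is integrable at infinity. The datum $n^0$ lies in $C^1_c$, except that (D) below allows it to be only piecewise $C^1$. Statements (A)–(D) are special cases of Theorem 1. In each of them, $\rho$ tends to the mass of the limit.

Write $\tilde r=r-f'$. For a zero $z$, let $U_z$ be the largest open interval containing $z$ and no other zero. At a source $a$ we take $\alpha=0$ and $c=n^0(a)$ unless stated otherwise. Then $\kappa=\tilde r(a)$, and the two one-sided profiles (3) join to form

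$$
N_a(x)=\mathbf 1_{U_a}(x)\exp\int_a^x\frac{\tilde r(y)-\tilde r(a)}{f(y)}\,dy .
$$

**(A) The only zero is a sink $b$** [1, Propositions 1 and 6]. Each populated half-line has $\kappa=-1<\beta=r(b)$. Hence $n\rightharpoonup r(b)\delta_b$.

**(B) The only zero is a source $a$** [1, Proposition 7]. Here $\beta=0$. If $\tilde r(a)<0$, then $c=0$ is permitted and $\Lambda=0$, so $n\to0$ in $L^1$ whatever the value of $n^0(a)$. If $\tilde r(a)>0$ and $n^0(a)>0$, both half-lines lead, with the same $c$. Then $n$ converges in $L^1$ to the multiple of $N_a$ of mass $\tilde r(a)$.

**(C) There are at least two zeros, and $n^0>0$ at every source** [1, Propositions 8 and 10]. Sources and sinks alternate, so every zero is an end of a populated interval. Hence $\Lambda$ is the largest of the scores $r(b)$ of the sinks and $\tilde r(a)$ of the sources, and $\Lambda>0$. Call a zero *optimal* if its score is $\Lambda$.

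If no two neighbouring zeros are both optimal, then $k=0$ and

$$
\mu=\sum_{a\text{ optimal source}}n^0(a)\,N_a\,dx\ +\sum_{b\text{ optimal sink}}\Big(\int_{U_b}n^0\psi\Big)\delta_b. \tag{12}
$$

The result of [1] is the case of a single optimal zero. If it is a sink $b$, then $n\rightharpoonup r(b)\delta_b$. If it is a source $a$, then $n$ converges in $L^1$ to the multiple of $N_a$ of mass $\tilde r(a)$.

With several optimal zeros, (12) shows that the mixed limits suggested in [1, §1.3] do occur. Finally, if two neighbouring zeros are both optimal, then $k=1$. The limit is then a sum of Dirac masses, located exactly at the optimal sinks that have an optimal neighbour.

**(D) The zeros are a source $a$ and a sink $b>a$, and $\operatorname{supp}n^0\subset[a,\infty)$** [1, Propositions 2 and 9]. Three kinds of data are considered in [1], and each satisfies (2) on $(a,b)$.

* If $n^0(a^+)>0$, take $\alpha=0$ and $c=n^0(a^+)$.
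* If $n^0(a)=0$ and $(n^0)'(x)=C\alpha(x-a)^{\alpha-1}+O((x-a)^\alpha)$ with $C,\alpha>0$, integration gives (2) with $c=C$.
* If $n^0=0$ near $a$, take $c=0$ and $\alpha$ so large that $\kappa<r(b)$.

The half-line $(b,\infty)$, if populated, has exponent $r(b)$ and a point mass at $b$. Therefore $n\rightharpoonup r(b)\delta_b$ when $r(b)\ge\kappa=r(a)-(1+\alpha)f'(a)$, the case of equality included. When $r(b)<\kappa$, the solution converges in $L^1$ to the multiple of $N\mathbf 1_{(a,b)}$ of mass $\kappa$.

The last one-dimensional result, [1, Proposition 11], concerns a drift that vanishes on a half-line. It needs only Step 1, and the non-degeneracy assumed there at an interior maximum can be dropped.

**Proposition 3.** *Let $f$ be Lipschitz, with $f=0$ on $(-\infty,a]$, $f>0$ on $(a,\infty)$ and $f'(a^+)>0$. Let $r>0$ be continuous and tend to $0$ at infinity. Let $n^0\ge0$ be bounded, with essential support $[x_-,x_+]$, where $x_-<a<x_+$. Suppose that the maximum $m$ of $r$ on $[x_-,a]$ is attained at a single point $z$. Then $\rho\to m$ and $n\rightharpoonup m\delta_z$.*

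*Proof.* Choose $q$ with $\max(0,r(a)-f'(a^+))<q<r(a)$. The function $(r-q)_+/f$ vanishes for large $x$, and just to the right of $a$ it is at most $\theta/(x-a)$ for some $\theta<1$. So for $a<y\le x_+$ and $t\ge 0$,

$$
\exp\int_0^t(r(X_\tau y)-q)\,d\tau\le\exp\int_y^\infty\frac{(r-q)_+}{f}\,dx\le C(y-a)^{-\theta}.
$$

By (6), the mass of $u$ on $(a,\infty)$ is $O(e^{qt})$, and $q<m$.

On $(-\infty,a]$ we have $u=n^0e^{tr}$. Hence the total mass of $u$ outside any neighbourhood of $z$ is $O(e^{m't})$ for some $m'<m$. Every neighbourhood of $z$ in $[x_-,a]$ has positive initial mass, so $S(t)\ge c_\varepsilon e^{(m-\varepsilon)t}$ with $c_\varepsilon>0$, for every $\varepsilon>0$. It follows that $u/S\rightharpoonup\delta_z$.

By (6), $S'=\int ru$, so $S'/W'=\int ru/S\to m$. Since $W\to\infty$, l'Hôpital's rule gives $\rho=S/W\to m$. Thus $n=\rho\,u/S\rightharpoonup m\delta_z$. ∎

## 5. Rates

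The proof in [1] obtains exponential convergence of $\rho$ as an intermediate step. We did not need it, but it follows from the same computation. The extra hypothesis on $n^0$ below holds for the data of [1].

**Proposition 4.** *In Theorem 1, suppose that $\Lambda>0$ and $k=0$. Suppose also that $n^0(x)=|x-a|^\alpha(c+O(|x-a|))$ near $a$ on each leading interval with $\kappa>\beta$. Then $\rho(t)=\Lambda+O(e^{-\varepsilon t})$ for some $\varepsilon>0$.*

*Proof.* In Lemma 2(i), suppose that $h(s)-c=O(e^{-\varepsilon s})$ on $[0,\infty)$, with $0<\varepsilon<\kappa-\beta$. The proof of the lemma then bounds the $L^1$ error by

$$
Ce^{-\varepsilon t}\int_{\mathbb R}e^{(\varepsilon-\kappa)s}|G(s)|\,ds+O(e^{(\beta-\kappa)t})=O(e^{-\varepsilon t}).
$$

Symmetrically, the error in (ii) is exponentially small if $g-A$ is.

On a leading interval with $\kappa>\beta$, we have $n^0/N-c=O(|x-a|)$. On one with $\kappa<\beta$, the end $b$ is finite and $1/\psi-1=O(|x-b|)$. Orbits approach sinks forward in time, and sources backward in time, exponentially fast. So (9) and (10) give the required bounds on $g$ or $h$.

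All other intervals have $\lambda_I<\Lambda$. Hence $e^{-\Lambda t}S=M+O(e^{-\varepsilon t})$ for some $\varepsilon\in(0,\Lambda)$. Integrating gives $e^{-\Lambda t}W=M/\Lambda+O(e^{-\varepsilon t})$, and the claim follows from $\rho=S/W$. ∎

The condition $k=0$ cannot be dropped. Take $n^0=\mathbf 1_{[0,1]}$, with $f=x(1-x)$ and $r=6-x$ on $[0,1]$, so that $\kappa=\beta=5$. Then (6) gives

$$
S(t)=\int_0^1\frac{e^{6t}\,dy}{1-y+ye^t}=\frac{te^{6t}}{e^t-1},
$$

and (7) gives $\rho(t)=5+1/t+O(t^{-2})$.
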